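\documentclass[amsmath,amssymb,aps,preprint]{revtex4}
\begin{document}

\title{Validity of the Effective Action Approach for the Critical Dynamics of Bosonic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ginzburg-Landau effective action of lattice Bosons, taken to first order in the
tunneling, governs the exact nonlinear real-time evolution near the zero-temperature Mott
insulator--superfluid boundary when the coordination number $z$ is large.
We first convert a solution of the Ginzburg-Landau equation into a time-dependent unitary
transformation. We then control the quantum fluctuations in the transformed frame by writing the
critical Hamiltonian as a sum of squares.
The resulting error bound is independent of the system size, holds on the diverging critical time
scale, and is uniform through the tip of the Mott lobe. It allows for sources, weak external
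potentials, and ramps across the transition.
For the Bose-Hubbard Hamiltonian with extended hopping in two or more dimensions, we obtain the cubic
Klein-Gordon equation at the tip and the Gross-Pitaevskii equation on the sides of the lobe, provided
the distance from the boundary is small but large compared with $1/z$.
Earlier rigorous estimates require an exponentially large $z$ on these time scales.
\end{abstract}
\maketitle

\section{Introduction}

Since the observation of the transition between a Mott insulator and a superfluid in an optical lattice
\cite{greiner}, experiments have turned increasingly to its dynamics. Modulating the lattice depth excites
an amplitude mode which softens at the transition \cite{endres}, while ramping the depth reveals how
coherence emerges from the insulator \cite{braun}. Such measurements probe a small order parameter which
evolves slowly and nonlinearly, long after the microscopic time scales have passed.

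These systems are modeled by the Bose-Hubbard Hamiltonian \cite{fisher,jaksch}
\begin{equation}
H_{\rm BH}=\sum_i\left[\frac{U}{2}\hat n_i(\hat n_i-1)-\mu\hat n_i\right]-\sum_{ij}t_{ij}a_i^\dag a_j ,
\qquad \hat n_i=a_i^\dag a_i ,
\label{bh}
\end{equation}
with on-site repulsion $U$, chemical potential $\mu$, and tunneling amplitudes $t_{ij}$.
Bradlyn, dos Santos, and Pelster \cite{bsp} calculated its effective action to first order in the tunneling
and to fourth order in the order parameter. The underlying hopping expansion \cite{santos} was later
carried to high orders \cite{teichmann}, and real-time versions were developed in
Refs.~\cite{grass,kennett}. At low frequencies one finds a Ginzburg-Landau equation with both a first and a
second time derivative. It also appears in Refs.~\cite{sachdev,altman,nakayama}. All of these derivations
are formal, in that they do not bound the neglected terms.

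Rigorous results are fewer. The Mott phase is established for small tunneling \cite{ffu}. For infinite
coordination number $z$, the ground-state energy converges to the Gutzwiller value \cite{fpp2}, and the
Gutzwiller functional has a continuous transition \cite{flpp}. The work closest to ours is that of Farhat,
P\'erice, and Petrat \cite{fpp}, who derived the Gutzwiller dynamics of homogeneous states on the
hypercubic lattice. For repulsive interactions their error at time $s$ is of order
$z^{-1/2}\exp[c(1+s^7)]$. This bound covers states far from the transition, which we do not treat. On a
diverging time scale, however, it is useful only if $z$ is exponentially large. For superconductors, static
Ginzburg-Landau theory has been derived from the BCS functional \cite{fhss}. We know of no derivation of the
time-dependent theory of the Mott transition from the many-body Schr\"odinger equation.

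Here we give such a derivation. Let $\epsilon^2$ measure the distance from the first-order phase boundary,
so that the Ginzburg-Landau field $\psi_i$ has size $\epsilon$. Its characteristic frequency $\omega_0$ is
$\epsilon$ at the tip of a Mott lobe and of order $\epsilon^2$ on its sides. For suitable initial states,
including the exact Mott ground state, we prove that on any number $N_s$ of sites
\begin{equation}
\frac{1}{\epsilon^2N_s}\sum_i\big|\langle a_i\rangle(s)-\psi_i(s)\big|^2
\le c\,e^{c\,\omega_0s}\left(\epsilon^2+\frac{\nu}{\epsilon^2}\right).
\label{intro}
\end{equation}
The parameter $\nu$ is an explicit lattice sum, of order $1/z$ for the standard lattices in two or more
dimensions. Thus the effective action becomes exact under the Ginzburg criterion \cite{ginzburg}
$\nu\ll\epsilon^2\ll1$.

Our method combines several known ideas. We count excitations around a product state as in
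Refs.~\cite{pickl,fpp} and control them by a modulated energy \cite{brenier,lns,fpp}. We also use the
Bogoliubov theory of particles and holes \cite{altman,huber}, in the form of a sum of squares (see
Ref.~\cite{hastings} for this technique). The new point is that the sum of squares controls the quartic
fluctuations even where the gap closes. This lowers the growth rate of the error from order one to $\omega_0$.

The paper is organized as follows. Section \ref{s2} specifies a general class of Hamiltonians.
In Section \ref{s3} we turn solutions of the Ginzburg-Landau equation into a moving frame.
Sections \ref{s4} and \ref{s5} bound the fluctuations in this frame, first at a fixed time and then during
the evolution, leading to the main result (\ref{main}). Section \ref{s6} applies it to the
Bose-Hubbard model.

\section{Hamiltonian Near the Phase Boundary}\label{s2}

We denote real time by $s$, set $\hbar=1$, and consider
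\begin{equation}
H(s)=\sum_i\left[f_i(\hat n_i,s)+j_i(s)a_i^\dag+j_i^*(s)a_i\right]-\sum_{ij}t_{ij}a_i^\dag a_j .
\label{ham}
\end{equation}
The tunneling matrix $t$ is symmetric, with $t_{ij}\ge0$, $t_{ii}=0$, and $\sum_jt_{ij}=1$. The last
condition also fixes the unit of energy. The spectrum of $t$ lies in $[-1,1]$. If each site has $z$
equivalent neighbors, then $t_{ij}=1/z$ on the bonds and $(t^2)_{ii}=1/z$. For a matrix $F$ and on-site
operators $O_j$ we write $(FO)_i=\sum_jF_{ij}O_j$ and $O'FO=\sum_{ij}O'_iF_{ij}O_j$.

The Hamiltonian (\ref{ham}) will be close to
\begin{equation}
H_*=\sum_if(\hat n_i)-a^\dag t\,a .
\end{equation}
Here $f$ is convex and polynomially bounded, and has a unique minimum $f(n)=0$ at an integer $n\ge1$.
We abbreviate
\begin{equation}
p=f(n+1),\qquad h=f(n-1),\qquad p_2=f(n+2),\qquad h_2=f(n-2).
\end{equation}
For $n=1$, all terms containing $h_2$ are omitted. At zero temperature, the two-point coefficient of
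Ref.~\cite{bsp} reads
\begin{equation}
a_2(\omega)=\frac{n+1}{p-\omega}+\frac{n}{h+\omega}.
\end{equation}
We place $H_*$ on the first-order phase boundary, $a_2(0)=1$. Then $p>n+1$ and $h>n$, so convexity gives
$f(m)\ge|m-n|$.

Fix a number $\Lambda$ with $f(m)\le\Lambda$ for $|m-n|\le2$. Throughout, constants depend only on $n$ and
$\Lambda$, the symbol $\lesssim$ denotes an inequality up to such a constant, and $\epsilon>0$ is smaller
than such a constant. The lattice enters only through the Ginzburg parameter
\begin{equation}
\nu=\max_i\left[t^2\,(1-t+\epsilon^2)^{-1/2}\right]_{ii}.
\label{nu}
\end{equation}
We assume $\nu\le\epsilon^2$, and note that $(t^2)_{ii}\le2\nu$.

On each site, let $P_0$, $P_1$, and $P_2$ project onto the occupations $m$ with $|m-n|=0$, $|m-n|=1$, and
$|m-n|\ge2$, respectively, and put $q=1-P_0$. The number of excitations and their charge are
\begin{equation}
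Q=\sum_iQ_i,\qquad Q_i=|\hat n_i-n|,\qquad N=\sum_i(\hat n_i-n).
\end{equation}
We consider states in which all moments of the particle number are finite. Only the sources change this
number, and they do so by one unit, with matrix elements growing as its square root. The moments therefore
remain finite, which justifies the operator manipulations below.

\section{Effective Action}\label{s3}

Expanding $1/a_2(\omega)=1-K_1\omega-K_2\omega^2+\dots$ gives
\begin{equation}
K_1=\frac{n+1}{p^2}-\frac{n}{h^2},\qquad K_2=\frac{n+1}{p^3}+\frac{n}{h^3}-K_1^2>0 .
\end{equation}
The quartic coefficient $-\beta a_4^{(0)}/2[a_2^{(0)}]^4$ of Ref.~\cite{bsp} becomes, at zero temperature
and frequency,
\begin{equation}
g=2(n+1)g_++2ng_->0,\qquad
g_+=\frac{1}{p^2}\Big(1-\frac{n+2}{p_2}\Big),\qquad
g_-=\frac{1}{h^2}\Big(1-\frac{n-1}{h_2}\Big).
\end{equation}
With $p_i=f_i(n+1,s)$ and $h_i=f_i(n-1,s)$, the local distance $r_i(s)$ from the boundary is defined by
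$1/(1+r_i)=(n+1)/p_i+n/h_i$. The low-frequency effective action is then
\begin{equation}
\Gamma=\int\!ds\,\Big\{\sum_i\Big[-K_2|\dot\psi_i|^2-iK_1\psi_i^*\dot\psi_i+(1+r_i)|\psi_i|^2
+\frac g2|\psi_i|^4\Big]-\psi^*t\,\psi\Big\}.
\label{action}
\end{equation}
We take a field $\psi_i(s)$ which solves $\delta\Gamma/\delta\psi_i^*=-j_i$ up to a remainder $\rho_i$:
\begin{equation}
K_2\ddot\psi_i-iK_1\dot\psi_i+(1+r_i)\psi_i-(t\psi)_i+g|\psi_i|^2\psi_i+j_i=\rho_i .
\label{gl}
\end{equation}
The remainder will let us insert solutions of continuum equations. The characteristic frequency of
Eq.~(\ref{gl}) is
\begin{equation}
\omega_0=\frac{\epsilon^2}{\epsilon+|K_1|}\le\epsilon .
\end{equation}
We assume that, for $0\le s\le s_1$, all $i$ and $m$, and $k=0,\dots,5$,
\begin{gather}
|\partial_s^k\psi_i|\le\Lambda\epsilon\,\omega_0^k,\qquad
|\partial_s^kj_i|\le\Lambda\epsilon^3\omega_0^k,\qquad
|\partial_s^k\rho_i|\le\Lambda\epsilon^4\omega_0^k,\nonumber\\
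\big|\partial_s^k[f_i(m,s)-f(m)]\big|\le\Lambda\epsilon^2\omega_0^kf(m).
\label{hyp}
\end{gather}
In what follows, $O(\epsilon^l)$ denotes a number or a bounded operator of size $\lesssim\epsilon^l$ whose
time derivative has size $\lesssim\epsilon^l\omega_0$.

We now build an on-site state which follows the local field $\eta_i=(t\psi)_i-j_i$. Dropping the site
index on $\eta$, we set
\begin{equation}
|\chi\rangle=|n\rangle+|\zeta\rangle,\qquad
|\zeta\rangle=x_+|n+1\rangle+x_-|n-1\rangle+y_+|n+2\rangle+y_-|n-2\rangle,
\end{equation}
where
\begin{align}
x_+&=\sqrt{n+1}\left(\frac{\eta}{p_i}+\frac{i\dot\eta}{p^2}-\frac{\ddot\eta}{p^3}-g_+|\eta|^2\eta\right),
&y_+&=\frac{\sqrt{(n+1)(n+2)}}{p\,p_2}\,\eta^2,\nonumber\\
x_-&=\sqrt{n}\left(\frac{\eta^*}{h_i}+\frac{i\dot\eta^*}{h^2}-\frac{\ddot\eta^*}{h^3}-g_-|\eta|^2\eta^*\right),
&y_-&=\frac{\sqrt{n(n-1)}}{h\,h_2}\,\eta^{*2}.
\end{align}
Let $\lambda=-\sqrt{n+1}\,\eta^*x_+-\sqrt n\,\eta x_-=-|\eta|^2+O(\epsilon^3)$, and consider
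\begin{equation}
|\xi\rangle=(f_i-\eta a^\dag-\eta^*a-\lambda-i\partial_s)|\chi\rangle .
\end{equation}
The choice of $\lambda$ gives $\xi_n=0$. Substituting and using Eq.~(\ref{hyp}), we find
\begin{align}
\xi_{n+1}&=(p_i-\lambda-i\partial_s)x_+-\sqrt{n+1}\,\eta-\sqrt{n+2}\,\eta^*y_+=O(\epsilon^4),\nonumber\\
\xi_{n-1}&=(h_i-\lambda-i\partial_s)x_--\sqrt{n}\,\eta^*-\sqrt{n-1}\,\eta y_-=O(\epsilon^4),\nonumber\\
\xi_{n+2}&=[f_i(n+2)-\lambda-i\partial_s]y_+-\sqrt{n+2}\,\eta x_+=O(\epsilon^3),\nonumber\\
\xi_{n-2}&=[f_i(n-2)-\lambda-i\partial_s]y_--\sqrt{n-1}\,\eta^*x_-=O(\epsilon^3).
\label{res}
\end{align}
The only other components, $\xi_{n\pm3}$, are also $O(\epsilon^3)$.

The order parameter of this state is
\begin{align}
\alpha_i=\frac{\langle\chi|a|\chi\rangle}{\|\chi\|^2}
&=\frac{\sqrt{n+1}\,x_++\sqrt n\,x_-^*+\sqrt{n+2}\,x_+^*y_++\sqrt{n-1}\,x_-y_-^*}{\|\chi\|^2}\nonumber\\
&=\frac{\eta}{1+r_i}+iK_1\dot\eta-(K_2+K_1^2)\ddot\eta-g|\eta|^2\eta+O(\epsilon^4).
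\end{align}
By Eq.~(\ref{gl}), $\eta=(1+r_i)\psi_i-iK_1\dot\psi_i+K_2\ddot\psi_i+g|\psi_i|^2\psi_i-\rho_i$. Inserting
this, the terms in $\dot\psi_i$, $\ddot\psi_i$, and $|\psi_i|^2\psi_i$ cancel. Hence
\begin{equation}
\alpha_i=\psi_i+O(\epsilon^4),\qquad \tilde\eta_i\equiv(t\alpha)_i-j_i=\eta_i+O(\epsilon^4).
\label{alpha}
\end{equation}

The plane rotation which takes $|n\rangle$ to $|\chi\rangle/\|\chi\|$ is
\begin{equation}
W_i=1+\frac{w}{\|\chi\|}+\frac{w^2}{\|\chi\|(\|\chi\|+1)},\qquad
w=|\zeta\rangle\langle n|-|n\rangle\langle\zeta|=O(\epsilon).
\end{equation}
Let $\Psi(s)$ solve the Schr\"odinger equation with the Hamiltonian (\ref{ham}), and define
\begin{equation}
\Phi(s)=W(s)^\dag\Psi(s),\qquad W=\prod_iW_i .
\end{equation}
Write $W_i^\dag a_iW_i=\alpha_i+a_i+d_i$. Up to a real number, $\Phi$ then evolves with $H_*+V(s)$, where
\begin{align}
V&=\sum_i\left[f_i(\hat n_i,s)-f(\hat n_i)+e_i\right]-d^\dag t\,a-a^\dag t\,d-d^\dag t\,d,\label{V}\\
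e_i&=W_i^\dag(f_i-\tilde\eta_ia_i^\dag-\tilde\eta_i^*a_i)W_i-iW_i^\dag\dot W_i-f_i-c_i .
\end{align}
The real number $c_i=O(\epsilon^2)$ is chosen so that $P_0e_iP_0=0$. Expanding in $w$ gives
\begin{equation}
e_i=-\tilde\eta_ia^\dag-\tilde\eta_i^*a+[f,w]-i\dot w+O(\epsilon^2),\qquad
d_i=[a,w]-\alpha_i+O(\epsilon^2).
\label{ed}
\end{equation}
Apart from multiples of the identity, the remainders act only on the levels $|m-n|\le3$.

The explicit terms of $e_i$ have no matrix elements within the range of $P_1$. Furthermore,
Eq.~(\ref{alpha}) implies $e_i|n\rangle=qW_i^\dag|\xi\rangle/\|\chi\|+O(\epsilon^4)$. Together with
Eq.~(\ref{res}), this yields
\begin{equation}
P_1e_iP_0=O(\epsilon^4),\qquad P_2e_iP_0=O(\epsilon^3),\qquad P_1e_iP_1=O(\epsilon^2).
\label{eblocks}
\end{equation}
The elements of $[a,w]$ between $P_0$ and $P_1$ involve only $y_\pm$. Therefore
\begin{equation}
d_i=O(\epsilon),\qquad P_0d_iP_0=0,\qquad P_1d_iP_0=O(\epsilon^2),\qquad P_0d_iP_1=O(\epsilon^2).
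\label{dblocks}
\end{equation}

\section{Fluctuations in the Static Case}\label{s4}

In this section time is fixed, and $\langle\bullet\rangle$ denotes the expectation in an arbitrary
normalized state $\Phi$.

\subsection{Sum of Squares}

We split $a=\sqrt{n+1}\,\sigma+\sqrt n\,\tau^\dag$, where
\begin{equation}
\sigma=\sum_{m>n}\sqrt{\frac{m}{n+1}}\,|m-1\rangle\langle m|,\qquad
\tau=\sum_{m=1}^{n}\sqrt{\frac mn}\,|m\rangle\langle m-1|
\end{equation}
remove a particle and a hole, respectively. No levels are discarded. On one site, $\sigma\tau=\tau\sigma=0$.
The commutators $[\sigma,\sigma^\dag]$ and $[\tau,\tau^\dag]$ are diagonal, have norm one, and equal one
on $|n\rangle$.

It is useful to shift the particle and hole energies. Let $f'(m)=f(m)+\delta_\pm|m-n|$ for $m\gtrless n$,
and let $H'$ be $H_*$ with $f$ replaced by $f'$. With $p'=p+\delta_+$ and $h'=h+\delta_-$, we require
\begin{equation}
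|\delta_\pm|\le\frac12,\qquad \frac{n+1}{p'}+\frac{n}{h'}<1 .
\label{adm}
\end{equation}
All estimates in this subsection and the next are uniform in such shifts.

The operator $M=f'(\hat n)-p'\sigma^\dag\sigma-h'\tau^\dag\tau$ vanishes for $|m-n|\le1$. For $k\ge2$,
convexity gives $f'(n+k)\ge kp'$ and $f'(n-k)\ge kh'$. On these levels
$\sigma^\dag\sigma=(n+k)/(n+1)\le3k/4$ and $\tau^\dag\tau\le1$, respectively. Since $f'\ge f/2$, we obtain
\begin{equation}
M\ge\tfrac18f(\hat n)P_2 .
\label{M}
\end{equation}
Next, define functions of $x\in[-1,1]$, and thereby of the matrix $t$, through
\begin{gather}
A=p'-(n+1)x,\qquad B=h'-nx,\qquad D=\sqrt{n(n+1)}\,x,\qquad E=\sqrt{(A+B)^2-4D^2},\nonumber\\
C=\frac{2D}{A+B+E},\qquad \Omega_\pm=\frac{(A+B+E)\,[E\pm(A-B)]}{4E}.
\label{fun}
\end{gather}
Condition (\ref{adm}) gives $A,B>0$ and $AB-D^2=p'h'-x[(n+1)h'+np']>0$. Thus $E>|A-B|$, and
$0<\Omega_\pm\lesssim1$. Direct substitution shows that
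\begin{equation}
A=\Omega_++C^2\Omega_-,\qquad B=\Omega_-+C^2\Omega_+,\qquad D=C(\Omega_++\Omega_-).
\label{ric}
\end{equation}
By the Cauchy-Schwarz inequality, $\Delta\equiv p'+h'>\Delta_c\equiv(\sqrt n+\sqrt{n+1})^2$. It follows that
\begin{equation}
|C|\le|x|,\qquad E^2=(\Delta-\Delta_cx)(\Delta-x/\Delta_c)\ge\Delta-\Delta_c+1-x .
\label{Ebound}
\end{equation}
In particular, all these functions are uniformly smooth for $|x|\le1/2$. If $F$ is $C\Omega_\pm$ or
$C^2\Omega_\pm$, then $|F(x)|\lesssim|x|$ and $|F(x)-F'(0)x|\lesssim x^2$. Because $t_{ii}=0$, this implies
\begin{equation}
|F_{ii}|\lesssim\nu,\qquad \sum_jF_{ij}^2\lesssim\nu .
\label{F}
\end{equation}

We now introduce $X=\sigma-C\tau^\dag$, $Y=\tau-C\sigma^\dag$, and the non-negative operator
\begin{equation}
S=X^\dag\Omega_+X+Y^\dag\Omega_-Y+\sum_iM_i .
\end{equation}
In terms of $\sigma$ and $\tau$,
\begin{equation}
H'=\sigma^\dag A\sigma+\tau^\dag B\tau-\sigma^\dag D\tau^\dag-\tau D\sigma+\sum_iM_i .
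\end{equation}
Multiplying out $S$ and using Eq.~(\ref{ric}), we arrive at the identity
\begin{gather}
H'=E_B(\Delta)+S+\Theta,\qquad E_B(\Delta)=-{\rm tr}(CD),\label{sos}\\
\Theta=\sum_i\Big\{(C^2\Omega_+)_{ii}\big(1-[\tau_i,\tau_i^\dag]\big)
+(C^2\Omega_-)_{ii}\big(1-[\sigma_i,\sigma_i^\dag]\big)\Big\},\qquad 0\le\Theta\lesssim\nu Q.\nonumber
\end{gather}
Here $E_B$ is the Bogoliubov zero-point energy, and it depends on the shifts only through $\Delta$. We write
$E_*=E_B(p+h)$. Letting $\delta_+=\delta_-\downarrow0$ shows that $H_*\ge E_*$.

We also need to compare two values $\Delta_1,\Delta_2\ge\Delta_c$ with
$u=|\Delta_1-\Delta_2|\lesssim\epsilon^2$. By Eq.~(\ref{Ebound}), the corresponding functions $E$ differ by
$\lesssim u(1-x+u)^{-1/2}\lesssim\epsilon^2(1-x+\epsilon^2)^{-1/2}$. Since $CD=2D^2/(A+B+E)$, we conclude that
\begin{equation}
|E_B(\Delta_1)-E_B(\Delta_2)|\lesssim\epsilon^2\nu N_s .
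\label{EB}
\end{equation}

\subsection{Control of the Perturbation}

We begin with two elementary bounds. Suppose that $\|O_j\Phi\|^2\lesssim\langle Q_j\rangle$ and that
$[O_j,O_j^\dag]$ is bounded. Then $\sum_i\|(tO)_i\Phi\|^2\lesssim\langle Q\rangle$, because $\|t\|=1$.
Moreover,
\begin{equation}
\|(tO^\dag)_i\Phi\|^2=\|(tO)_i\Phi\|^2+\sum_jt_{ij}^2\big\langle[O_j,O_j^\dag]\big\rangle .
\end{equation}
Each of $\sigma$, $\tau$, $a$, and $d/\epsilon$ is a sum of such operators and their adjoints. For $d$, this
follows from $d=dq+(P_0d^\dag q)^\dag$. For all of them and their adjoints we thus have
\begin{equation}
\sum_i\|(tO)_i\Phi\|^2\lesssim\langle Q\rangle+{\rm tr}\,t^2\lesssim\langle Q\rangle+\nu N_s .
\label{smear}
\end{equation}
Second, let $O_i$ be bounded with $P_0O_iP_0=0$, and let $Z$ act only on other sites. Splitting
$O=qO+P_0Oq$ gives
\begin{equation}
|\langle O_iZ\rangle|\le\|O_i\|\,\|q_i\Phi\|\left(\|Z\Phi\|+\|Z^\dag\Phi\|\right).
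\label{crude}
\end{equation}

These bounds estimate $d^\dag t\,a$ only by $\epsilon Q$, whereas we need $\epsilon^2Q$. The missing power
comes from the following observation. By Eq.~(\ref{ric}),
$A\sigma-D\tau^\dag=\Omega_+X-C\Omega_-Y^\dag$. Equivalently,
\begin{equation}
\sqrt{n+1}\,(ta)_i=p'\sigma_i-(\Omega_+X)_i+Z_i^\dag,\qquad Z_i=(C\Omega_-Y)_i .
\label{field}
\end{equation}
We multiply this identity by $q_i$ and treat its three terms in turn. The operator $q_i\sigma_i$ acts only on
the levels $m\ge n+2$, so $\|q_i\sigma_i\Phi\|^2\lesssim\langle M_i\rangle$. Since $\Omega_\pm$ are bounded,
the sums of $\|(\Omega_+X)_i\Phi\|^2$ and of $\|Z_i\Phi\|^2$ are $\lesssim\langle S\rangle$.

It remains to pass from $Z_i$ to $Z_i^\dag$. We have
$Z_i=(C\Omega_-\tau)_i-(C^2\Omega_-\sigma^\dag)_i$. By Eq.~(\ref{F}), the term of $Z_i$ on site $i$, and
likewise its adjoint, contributes a squared norm $\lesssim\nu^2\langle1+Q_i\rangle$. The rest, $Z_i^o$,
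commutes with $q_i$. As $[\sigma,\tau]=0$, Eq.~(\ref{F}) gives $\|[Z_i^o,Z_i^{o\dag}]\|\lesssim\nu$. Hence
$\|q_iZ_i^{o\dag}\Phi\|^2\lesssim\|Z_i^o\Phi\|^2+\nu\langle q_i\rangle$. Altogether,
\begin{equation}
\sum_i\|q_i(ta)_i\Phi\|^2\lesssim\langle S\rangle+\nu\langle Q\rangle+\nu^2N_s .
\label{quartic}
\end{equation}
The left side is the operator counterpart of $\sum_i|\psi_i|^4$. Note that no energy gap was used.

We can now estimate the terms of Eq.~(\ref{V}). Equations (\ref{hyp}) and (\ref{M}) give
$|\sum_i\langle f_i-f\rangle|\lesssim\epsilon^2\langle Q+S\rangle$. Equations (\ref{ed}) and (\ref{eblocks})
give, with projections on site $i$,
\begin{equation}
|\langle e_i\rangle|\lesssim\epsilon^4\|P_1\Phi\|+\epsilon^3\|P_2\Phi\|+\epsilon^2\|P_1\Phi\|^2
+\epsilon\|P_1\Phi\|\|P_2\Phi\|+\epsilon\langle M_i\rangle .
\end{equation}
Separating $d_i$ into $qd_iq$ and the blocks adjacent to $P_0$, and using Eq.~(\ref{dblocks}), we find
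\begin{align}
|\langle d_i^\dag(ta)_i\rangle|\lesssim{}&\epsilon\|q_i\Phi\|\,\|q_i(ta)_i\Phi\|\nonumber\\
&+\left(\epsilon\|P_2\Phi\|+\epsilon^2\|P_1\Phi\|\right)\left(\|(ta)_i\Phi\|+\|(ta^\dag)_i\Phi\|\right).
\end{align}
Finally, Eqs.~(\ref{smear}) and (\ref{crude}) give
$|\langle d^\dag t\,d\rangle|\lesssim\epsilon^2(\langle Q\rangle+\nu N_s)$.

We sum over sites and use Eqs.~(\ref{M}), (\ref{smear}), and (\ref{quartic}), the assumption
$\nu\le\epsilon^2$, and the inequality $2uv\le\delta u^2+v^2/\delta$. For every $0<\delta\le1$, this yields
\begin{equation}
|\langle V\rangle|\lesssim(\delta+\epsilon)\langle S\rangle
+\delta^{-1}\left(\epsilon^2\langle Q\rangle+\epsilon_1N_s\right),\qquad
\epsilon_1=\epsilon^6+\epsilon^2\nu .
\label{Vbound}
\end{equation}

\subsection{Initial States}

The quality of an initial state $\Phi(0)$ will be measured by its excess energy per site,
\begin{equation}
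\mathcal D=\frac{1}{N_s}\Big[\langle H_*\rangle-E_*+\epsilon^2\langle Q\rangle
+\omega_0|\langle N\rangle|\Big]\ge0 .
\label{D}
\end{equation}
For the product state $|n,\dots,n\rangle$ we have $\mathcal D=-E_*/N_s\lesssim{\rm tr}\,t^2/N_s$.

Correlated states do better. Let $f_i$ satisfy Eq.~(\ref{hyp}) and $f_i\ge(1+\epsilon^2)f$, which places the
system inside the Mott lobe. Let $\Phi_0$ be a ground state of the Hamiltonian (\ref{ham}) with $j=0$ and
$nN_s$ Bosons. We show that
\begin{equation}
\mathcal D\lesssim\epsilon^2\nu\qquad\text{for }\Phi_0 .
\label{D0}
\end{equation}

Take $\delta_\pm=\epsilon^2$, so that $H'=H_*+\epsilon^2Q$. The function $C$ equals
$(1-\sqrt{1-4y^2})/2y$ with $y=D/(A+B)$. It is therefore a power series in $x$ with non-negative
coefficients, and $C_{ij}\ge0$. Put $G=\sum_{k\ge1}C^k=C(1+C)(\Omega_++\Omega_-)/E$. By Eq.~(\ref{Ebound}),
$|G(x)-G'(0)x|\lesssim x^2(1-x+\epsilon^2)^{-1/2}$, so that $G_{ii}\lesssim\nu$.

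With $b^\dag=|n+1\rangle\langle n|$ and $c^\dag=|n-1\rangle\langle n|$, consider the trial state
\begin{equation}
\Phi_C=\exp(b^\dag Cc^\dag)\,|n,\dots,n\rangle .
\end{equation}
It has $N=0$ and $M_i=0$. Its amplitude for given disjoint sets of particles and holes is the sum over all
pairings between them, where each pair $(i,j)$ carries the weight $C_{ij}$. Summing over the partner of a
particle at $i$ gives $\sigma_i\Phi_C=(1-q_i)(Cc^\dag)_i\Phi_C$. Hence
\begin{equation}
X_i\Phi_C=-q_i(Cc^\dag)_i\Phi_C-\sum_jC_{ij}\tau_j^\dag q_j\Phi_C .
\label{XPhi}
\end{equation}

The squared norm of $\Phi_C$ is a sum over two pairings, which together form disjoint loops. All weights are
non-negative, and deleting a loop leaves an allowed configuration. Thus the configurations containing
prescribed loops have a relative weight no larger than the product of the weights of those loops. A loop
through $i$ is specified by a closed walk from $i$ and by whether $i$ holds a particle or a hole. It follows
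that $\langle q_i\rangle\le2G_{ii}\lesssim\nu$.

The squared norm of the first term in Eq.~(\ref{XPhi}) is the same loop sum with two changes. There is an
auxiliary particle with pair weights $C_{ij}$, and site $i$ must be excited. Site $i$ lies either on the loop
of the auxiliary particle or on another loop. These cases have relative weights at most $G_{ii}^2$ and
$2G_{ii}^2$. The second term in Eq.~(\ref{XPhi}) is a sum of orthogonal vectors, with relative squared norm
$\lesssim\sum_jC_{ij}^2\langle q_j\rangle\lesssim\nu^2$. The same argument applies to $Y_i$. Therefore
$\langle S+\Theta\rangle\lesssim\nu^2N_s$ in the normalized trial state.

The Hamiltonian defining $\Phi_0$ is bounded below by $H'$. In the trial state it exceeds $H'$ by
$\lesssim\epsilon^2\nu N_s$. The variational principle, together with Eqs.~(\ref{sos}) and (\ref{EB}), now
proves Eq.~(\ref{D0}).

\section{Fluctuations in the Dynamic Case}\label{s5}

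We fix $\delta$ in Eq.~(\ref{Vbound}) to be a sufficiently small constant. This gives a constant $\kappa\ge1$
such that, for all shifts obeying Eq.~(\ref{adm}),
\begin{equation}
|\langle V\rangle|\le\tfrac12\langle S+\kappa\epsilon^2Q\rangle+\kappa\epsilon_1N_s .
\label{half}
\end{equation}
To absorb $V$, we must add to the energy a term which acts like a mass $\kappa\epsilon^2$ but changes only at
the rate $\omega_0$. Near the tip, $\epsilon^2Q$ has this property. On the sides of the lobe it varies too
quickly, and the charge $N$ must be used instead. Both cases are covered by adding $\gamma Q+\theta N$, with
\begin{equation}
\gamma=\kappa'\epsilon\,\omega_0,\qquad \theta=(\kappa+1)\,\omega_0\,{\rm sgn}K_1 .
\end{equation}
With the shifts $\delta_\pm=\gamma\pm\theta-\kappa\epsilon^2$ we have
\begin{equation}
H_*+\gamma Q+\theta N=H'+\kappa\epsilon^2Q .
\label{shift}
\end{equation}

Let us check Eq.~(\ref{adm}). Put $K_0=(n+1)/p^2+n/h^2$, so that $1\lesssim K_0\le1$. Taylor expansion gives
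\begin{equation}
1-\frac{n+1}{p'}-\frac{n}{h'}\ge K_0(\gamma-\kappa\epsilon^2)+|K_1\theta|
-c\left[\theta^2+(\gamma-\kappa\epsilon^2)^2\right].
\end{equation}
Choose the constant $\kappa'$ with $K_0\kappa'\ge\kappa+1+c(\kappa+1)^2$. Since $\omega_0\le\epsilon$, the
right side is then at least
\begin{equation}
(\kappa+1)\omega_0(\epsilon+|K_1|)-\kappa\epsilon^2-c(\kappa+\kappa')^2\epsilon^4
=\epsilon^2-c(\kappa+\kappa')^2\epsilon^4 .
\end{equation}
This is positive for small $\epsilon$. From now on, $S$ and $\Delta$ refer to these shifts. Note that
$|\Delta-p-h|\lesssim\epsilon^2$.

In the state $\Phi(s)$, we define the modulated energy
\begin{equation}
\mathcal E(s)=\langle H_*+V(s)+\gamma Q+\theta N\rangle-E_B(\Delta)+(\kappa+1)\epsilon_1N_s .
\end{equation}
Equations (\ref{sos}), (\ref{half}), and (\ref{shift}) show that
\begin{equation}
\mathcal E(s)\ge\tfrac12\langle S+\kappa\epsilon^2Q\rangle+\epsilon_1N_s .
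\label{lower}
\end{equation}
They also give
$\mathcal E\le\frac32[\langle H_*+\gamma Q+\theta N\rangle-E_B(\Delta)]+(2\kappa+1)\epsilon_1N_s$.
By Eqs.~(\ref{EB}) and (\ref{D}), it follows that
\begin{equation}
\mathcal E(0)\lesssim(\mathcal D+\epsilon_1)N_s .
\label{init}
\end{equation}

Since $H_*$ commutes with $N$, the time derivative is
\begin{equation}
\dot{\mathcal E}=\langle\dot V\rangle+i\theta\langle[V,N]\rangle+i\gamma\langle[V,Q]\rangle
+i\gamma\langle[H_*,Q]\rangle .
\label{der}
\end{equation}
We show that each of the four terms is $\lesssim\omega_0\mathcal E$ in magnitude.

For the first term, differentiation preserves Eqs.~(\ref{ed})--(\ref{dblocks}) with an additional factor
$\omega_0$. The proof of Eq.~(\ref{Vbound}) therefore applies to $\dot V/\omega_0$, and Eq.~(\ref{lower})
gives the claim.

For the second term, the commutator with $N$ multiplies the matrix elements of $e_i$ and $d_i$ by bounded
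integers, while $[a_i,N]=a_i$. The proof of Eq.~(\ref{Vbound}) again applies, and $|\theta|\lesssim\omega_0$.

For the third term, we use $[a_i,Q]=\sqrt{n+1}\,\sigma_i-\sqrt n\,\tau_i^\dag$.
Equations (\ref{smear}) and (\ref{crude}) bound the tunneling contributions to $\langle[V,Q]\rangle$ by
$\epsilon(\langle Q\rangle+\nu N_s)$, up to a constant. The on-site contributions obey
$|\langle[e_i,Q_i]\rangle|\lesssim\epsilon\langle Q_i\rangle+\epsilon^3\|q_i\Phi\|
\lesssim\epsilon\langle Q_i\rangle+\epsilon^5$. As $\gamma\lesssim\epsilon\omega_0$, this suffices.

The fourth term describes the creation of particle-hole pairs, with
$|\langle[H_*,Q]\rangle|=4|{\rm Im}\langle\tau D\sigma\rangle|$. By Eq.~(\ref{ric}),
\begin{equation}
\tau D\sigma=\tau C\Omega_+X+\sigma C\Omega_-Y+\tau C^2\Omega_+\tau^\dag+\sigma C^2\Omega_-\sigma^\dag .
\end{equation}
The last two terms are Hermitian and drop out. To the first two we apply the Cauchy-Schwarz inequality, the
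matrix inequality $C^2\le t^2$, and Eq.~(\ref{smear}). This gives
\begin{equation}
\gamma|\langle[H_*,Q]\rangle|\lesssim\epsilon\omega_0\langle S\rangle^{1/2}
\left(\langle Q\rangle+\nu N_s\right)^{1/2}\lesssim\omega_0\mathcal E .
\end{equation}

Hence $\mathcal E(s)\le e^{c\omega_0s}\mathcal E(0)$, and Eq.~(\ref{lower}) converts this into a bound on
$\langle Q\rangle$. In the original frame, the order parameter is
$\langle\Psi|a_i|\Psi\rangle=\alpha_i+\langle a_i+d_i\rangle$. We have
$|\langle a_i+d_i\rangle|^2\lesssim\langle Q_i\rangle$ and $\alpha_i=\psi_i+O(\epsilon^4)$. With
Eq.~(\ref{init}), we have proved our main result.

\emph{There are constants $c$ and $\epsilon_0$, depending only on $n$ and $\Lambda$, with the following
property. Let the Hamiltonian be as in Section \ref{s2}, with $\epsilon\le\epsilon_0$ and $\nu\le\epsilon^2$.
Let $\psi$ satisfy Eq.~(\ref{gl}), and let Eq.~(\ref{hyp}) hold. Let $\Psi(s)$ solve the many-body
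Schr\"odinger equation, and let $\mathcal D$ be the excess energy (\ref{D}) of $W(0)^\dag\Psi(0)$. Then, for
$0\le s\le s_1$,}
\begin{equation}
\frac{1}{N_s}\sum_i\big|\langle\Psi(s)|a_i|\Psi(s)\rangle-\psi_i(s)\big|^2
+\frac{\langle\Phi(s)|Q|\Phi(s)\rangle}{N_s}
\le c\,e^{c\,\omega_0s}\left(\epsilon^4+\nu+\frac{\mathcal D}{\epsilon^2}\right).
\label{main}
\end{equation}

For $\Psi(0)=W(0)\Phi_0$, Eq.~(\ref{D0}) reduces this to Eq.~(\ref{intro}). If $\psi$ and $j$ vanish near
$s=0$, then $W(0)=1$. In that case the system starts in its exact Mott ground state, and the statement makes no
reference to the moving frame. One may switch on the sources and ramp $f_i$ into the superfluid region, and the
exact response follows the effective action (\ref{action}). For the Gutzwiller state
$\Psi(0)=W(0)|n,\dots,n\rangle$ on a lattice with $z$ equivalent neighbors, the bracket in Eq.~(\ref{intro})
acquires the additional term $1/(z\epsilon^4)$.

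\section{An Application: The Bose-Hubbard Hamiltonian}\label{s6}

For the Hamiltonian (\ref{bh}), in units where $\sum_jt_{ij}=1$,
\begin{equation}
p=Un-\mu,\qquad h=\mu-U(n-1),\qquad p_2=2p+U,\qquad h_2=2h+U .
\end{equation}
The boundary of the $n$th lobe is $ph=\mu+U$. On it,
\begin{equation}
K_1=1-\frac{n(n+1)U^2}{(\mu+U)^2},\qquad K_2=\frac{n(n+1)U^2}{(\mu+U)^3}.
\end{equation}
The coefficient $K_1$ vanishes at the tip, where $U=(\sqrt n+\sqrt{n+1})^2$. A single value of $\Lambda$
covers any compact part of the boundary with nonzero tunneling. The bound (\ref{main}) is therefore uniform
as the tip is approached.

\subsection{The Ginzburg Criterion}

On any lattice with $z$ equivalent neighbors, Eq.~(\ref{nu}) gives $\nu\le1/(z\epsilon)$. The condition
$z\epsilon^3\gg1$ thus always suffices. For translation-invariant lattices we can do better, since
\begin{equation}
\nu=\frac{1}{N_s}\sum_{\vec k}\frac{t_{\vec k}^2}{\sqrt{1-t_{\vec k}+\epsilon^2}},\qquad
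\frac{1}{N_s}\sum_{\vec k}t_{\vec k}^2=\frac1z .
\end{equation}

Consider first a periodic cubic lattice in $d$ dimensions, with equal tunneling to all sites at distance
$0<\|\vec x_i-\vec x_j\|_\infty\le R$. Then $z=(2R+1)^d-1$. Take the side length $L\ge R/\epsilon$. Here
$1-t_{\vec k}$ is $(z+1)/z$ times one minus a product of normalized Dirichlet kernels, so that
$1-t_{\vec k}\gtrsim\min(R^2k^2,1)$. In this example, constants may also depend on $d$. The momenta with
$k>1/R$ contribute $\lesssim1/z$. The others contribute
$\lesssim L^{-d}\sum_{k\le1/R}(R^2k^2+\epsilon^2)^{-1/2}$. Hence
\begin{equation}
\nu\lesssim\frac1z\quad(d\ge2),\qquad \nu\lesssim\frac{\log(1/\epsilon)}{z}\quad(d=1).
\end{equation}

For nearest-neighbor tunneling in dimension $d\ge3$, we have $z=2d$. As $L\to\infty$, the Cauchy-Schwarz
inequality bounds $\nu^2$ by the product of the Brillouin-zone averages of $t_{\vec k}^4$ and
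$(1-t_{\vec k})^{-1}$. The first is at most $3/z^2$. The second is the Green's function of the simple random
walk at the origin, which is bounded uniformly in $d\ge3$. Again $\nu\lesssim1/z$.

Except in one dimension, the criterion for both families is thus $1/z\ll\epsilon^2\ll1$. The term $\nu$ in
Eq.~(\ref{main}) cannot be reduced for these lattices. Indeed, $-E_*\gtrsim{\rm tr}\,t^2=N_s/z$, so
Eq.~(\ref{D0}) gives $-\langle H_*\rangle\gtrsim N_s/z$ in the state $\Phi_0$. On the other hand, $f\ge0$ and
Eq.~(\ref{smear}) imply
\begin{equation}
-\langle H_*\rangle\le\langle a^\dag t\,a\rangle\lesssim
\langle Q\rangle^{1/2}\left(\langle Q\rangle+N_s/z\right)^{1/2}.
\end{equation}
Therefore $\langle Q\rangle/N_s\gtrsim1/z$ already at $s=0$. The criterion is thus necessary for the
fluctuations to be small compared with $|\psi|^2$. We expect the prediction for $\langle a_i\rangle$ itself
to fail at $\epsilon^2\sim1/z$, because the second-order shift of the phase boundary \cite{santos} has this
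size, but we do not prove this.

\subsection{Order Parameter Dynamics}

On the lattice with range $R$, let $\ell^2=\frac12\sum_jt_{ij}(x_{j,1}-x_{i,1})^2$, and introduce the slow
position $\vec y=\epsilon\vec x/\ell$. Take smooth periodic functions $u$, $v$, and $\mathcal J$ of $\vec y$
and of a slow time $T$, with $v$ real and with derivatives bounded independently of $\epsilon$. Set
\begin{equation}
\psi_i=\epsilon\,u(\vec y_i,T),\qquad j_i=\epsilon^3\mathcal J(\vec y_i,T),\qquad
f_i=\left[1+\epsilon^2v(\vec y_i,T)\right]f .
\end{equation}
Then $r_i=\epsilon^2v$. By Taylor's formula, $\psi_i-(t\psi)_i=-\epsilon^3\nabla^2u+O(\epsilon^5)$, and
similarly for the time derivatives.

At the tip we put $T=\epsilon s$. Equations (\ref{gl}) and (\ref{hyp}) then hold, for a suitable $\Lambda$,
whenever $u$ solves the cubic Klein-Gordon equation
\begin{equation}
K_2\,\partial_T^2u-\nabla^2u+vu+g|u|^2u+\mathcal J=0 .
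\label{kg}
\end{equation}
Close to the tip, where $K_1/\epsilon$ is of order one, the term $-i(K_1/\epsilon)\partial_Tu$ is added. At a
fixed point on the side of the lobe we put $T=\epsilon^2s$. The term $K_2\ddot\psi_i$ then belongs to the
remainder $\rho_i$, and $u$ must solve the Gross-Pitaevskii equation
\begin{equation}
-iK_1\,\partial_Tu-\nabla^2u+vu+g|u|^2u+\mathcal J=0 .
\label{gp}
\end{equation}
For smooth data, both equations have smooth solutions at least on a finite interval of $T$. On any such
interval, and for $\Psi(0)=W(0)\Phi_0$, the rescaled order parameter $\langle a_i\rangle/\epsilon$ converges to
$u$ in mean square as $\epsilon\to0$ and $\nu/\epsilon^2\to0$. Spatially constant solutions can be used on
every lattice of Section \ref{s2}, including the nearest-neighbor lattice in high dimension.

For constant $r<0$ and $j=0$, linearizing Eq.~(\ref{gl}) at the tip about the condensate density
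$|\psi|^2=-r/g$ gives the known spectra \cite{altman,grass}
\begin{equation}
\omega_A^2=\frac{2|r|+1-t_{\vec k}}{K_2},\qquad \omega_\theta^2=\frac{1-t_{\vec k}}{K_2}.
\end{equation}
The phase mode is thus linear in $k$, rather than quadratic as reported in Ref.~\cite{bsp}.
Equation (\ref{main}) is not restricted to this linear regime. It shows, for example, that homogeneous
amplitude oscillations as large as the condensate itself follow Eq.~(\ref{kg}) in the exact evolution. Their
damping over any fixed number of periods vanishes in the limit.

\section{Summary and Conclusion}

We have shown that the first-order effective action determines the exact nonlinear dynamics of a general class
of Bosonic lattices near the Mott transition. The error bound (\ref{main}) is uniform in the volume, grows
only on the critical time scale, and covers the tip and the sides of a lobe together. On that time scale it
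replaces the exponentially large coordination number needed by earlier estimates with the Ginzburg criterion.
For the Bose-Hubbard model, it provides a many-body derivation of both the relativistic and the
Gross-Pitaevskii order parameter equations.

Our result is confined to zero temperature and to large coordination number, and the constants have not been
optimized. In particular, it makes no quantitative statement about nearest-neighbor tunneling in three
dimensions. Entering the region $\epsilon^2\lesssim1/z$ should require renormalized coefficients. Positive
temperatures would require a replacement for the sum of squares (\ref{sos}). Both extensions are left open.

\end{document}
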